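\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Pth}{{\mathcal P}}
\newcommand{\bt}{{\bf t}}
\newcommand{\TT}{{\sf T}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bf Bethe vectors at $q=0$, rigged configurations}\vspace{1mm}\\
{\Large\bf and the periodic box-ball system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}
\begin{quotation}
{\small {\sc Abstract.}
We compute the limit $q\to0$ of the nested Bethe vector evaluated on strings,
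for any tensor product of Kirillov-Reshetikhin modules over $U_q(A^{(1)}_n)$.
A path survives precisely when its rigged configuration has the given string
content. Its coefficient is then a product of Schur functions of the string
centres, indexed by its riggings. As an application we find the limit of every
eigenvector of the periodic XXZ transfer matrix.}
\end{quotation}

\section{Introduction}\label{sec:intro}

The Kerov-Kirillov-Reshetikhin (KKR) bijection \cite{KKR,KR1} matches highest
paths with rigged configurations. It was extended in \cite{KSS} to all
Kirillov-Reshetikhin (KR) crystals of type $A^{(1)}_n$. The bijection was
modelled on Bethe's count of string solutions \cite{Be} and is known as the
combinatorial Bethe ansatz. Yet it is defined by a box-adding algorithm in which
no Bethe vector appears.

The same bijection linearizes the box-ball system \cite{KOSTY,KTT}. In the
periodic case, Kuniba and Sakamoto \cite{KS1} wrote the states in terms of the
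ultradiscrete Riemann theta function and formed Fourier sums of them. These sums
diagonalize the time evolutions, with the eigenvalues predicted by the Bethe
ansatz at $q=0$ \cite{KN}. They were proposed as Bethe vectors at $q=0$, while
the limit of the actual Bethe vectors was left uncomputed. The time evolutions
alone cannot determine this limit in general, since they see only the product of
the centres of strings of equal length.

In this paper we compute the limit. Let $\BB(\bt)$ be the nested Bethe vector in
a tensor product of KR modules. Arrange its variables in strings of content
$\mu$, and let $w^{(a)}_l$ be the list of centres of the strings of colour $a$
and length $l$. For an explicit scalar $\N$ we prove that
\begin{equation}\label{eq:main}
\N^{-1}\BB(\bt)=\sum_{p:\ \mu(p)=\mu}\ \prod_{a,l}
s_{J^{(a)}_l(p)}\bigl(w^{(a)}_l\bigr)\;p\;+\;O(q).
\end{equation}
Here $p$ runs over the crystal base, $(\mu(p),J(p))$ is its rigged
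configuration, and $s_J$ is the Schur function. Thus the whole bijection,
riggings included, can be read off from the Bethe vector.

We then turn to the periodic XXZ chain. We show that its eigenvectors converge
to the vectors with the same coefficients, where the centres now solve the
string centre equation. This holds for every eigenvector and uses neither the
string hypothesis nor the completeness of the Bethe ansatz. When the string
lengths are distinct, the limits are the vectors proposed in \cite{KS1}.

The closest earlier results are the following. The string centre equation is due
to \cite{LS,KN}. Its solutions were matched with box-ball states in \cite{KTT},
and higher rank Fourier sums were considered in \cite{KT}. In \cite{MIT} the
conserved quantities of the periodic system were related to eigenvectors built
on the string hypothesis. The works \cite{KOSTY,Sa} describe the bijection by
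combinatorial $R$ and energy functions. Evaluation of symmetric functions on
strings is a known route to fermionic formulas \cite{FS}, and the XXZ
Hamiltonian at infinite anisotropy is solved in \cite{ZF}. To our knowledge,
none of these identifies the riggings in a Bethe vector.

Section \ref{sec:prep} collects the results that we quote. Section
\ref{sec:main} proves (\ref{eq:main}), which is theorem \ref{th:main}. Section
\ref{sec:per} treats the periodic chain and ends with theorem \ref{th:per}.
Section \ref{sec:dis} discusses the outcome and its limitations.

\section{Bethe vectors and rigged configurations}\label{sec:prep}

We use $U'_q(A^{(1)}_n)$ with the coproduct
$\Delta e_i=e_i\ot K_i^{-1}+1\ot e_i$, $\Delta f_i=f_i\ot1+K_i\ot f_i$.
Let $(C_{ab})$ be the Cartan matrix of $A_n$. For $1\le r\le n$ and $s\ge1$,
let $W^{r,s}(1)$ be the KR module with crystal base $B^{r,s}$ \cite{KMN2} and
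highest element $u^{r,s}$. The module $W^{r,s}(\zeta)$ is obtained by
multiplying $e_0,f_0$ by $\zeta,\zeta^{-1}$.

We fix bases lifting the crystal bases, and we include $f_au^{a,1}$ in the basis
of $W^{a,1}$. The basis elements of
$\V=\bigotimes_{i=1}^L W^{r_i,s_i}(\zeta_i)$ are called {\em paths}. For
$\zeta,\zeta'\in\C^\times$, the intertwiner
$R:W(\zeta)\ot W'(\zeta')\to W'(\zeta')\ot W(\zeta)$ that preserves the highest
vectors is regular at $q=0$, and
\begin{equation}\label{eq:R0}
R(b\ot b')=(\zeta/\zeta')^{H(b\ot b')}\,\tilde b'\ot\tilde b+O(q).
\end{equation}
Here $b\ot b'\mapsto\tilde b'\ot\tilde b$ is the combinatorial $R$, and
$H\ge0$ is the energy function vanishing on the highest element \cite{KMN1}.

Let $\bt$ be a finite set of variables, each having a colour in
$\{1,\dots,n\}$. Put
\[
\lambda_s(t)=\frac{q^s+t}{1+q^st},\qquad
\Lambda_\V(\bt)=\prod_{i=1}^L\ \prod_{t\in\bt\text{ of colour }r_i}
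\lambda_{s_i}(t/\zeta_i).
\]
For variables $x,y$ of colours $a,b$ put
\[
\sigma(x,y)=\frac{x-q^2y}{x-y}\ \ (a=b),\qquad
\sigma(x,y)=qx+y\ \ (|a-b|=1),
\]
and $\sigma(x,y)=1$ otherwise. For sets of variables, $\sigma(\bt',\bt'')$ is
the product over all pairs.

Let $\BB_\V(\bt)\in\V$ be the off-shell nested Bethe vector \cite{KuR}. After
rescaling the variables of each colour by a constant and multiplying the vector
by a scalar function, its standard properties \cite{TV,KPT} read as follows.

\begin{itemize}
\item[(B1)] $\BB_\V(\emptyset)$ is the highest vector, and each variable of
colour $a$ lowers the weight by $\alpha_a$. The vector $\BB_\V(\bt)$ is rational,
and symmetric in the variables of each colour. Each factor of its denominator
involves one variable, or two variables of different colours. For one variable
of colour $a$, $\BB_{W^{a,1}(1)}(t)=f_au^{a,1}/(1+qt)$.
\item[(B2)] A module map $\V\to\V'$ that preserves the highest vectors sends
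$\BB_\V(\bt)$ to $\BB_{\V'}(\bt)$.
\item[(B3)] $\displaystyle \BB_{\V\ot\V'}(\bt)=\sum_{\bt=\bt'\sqcup\bt''}
\sigma(\bt',\bt'')\,\Lambda_\V(\bt'')\,\BB_\V(\bt')\ot\BB_{\V'}(\bt'')$.
\end{itemize}

A {\em configuration} $\mu$ is a multiset of pairs $(a,l)$, called strings of
colour $a$ and length $l$. The strings with given $(a,l)$ form a {\em block}.
The vacancy numbers are
\[
P^{(a)}_l=\sum_{i=1}^L\delta_{a,r_i}\min(l,s_i)
-\sum_{(b,l')\in\mu}C_{ab}\min(l,l').
\]
A rigged configuration assigns to each block a list of integers
$0\le J_1\le\dots\le J_m\le P^{(a)}_l$, one for each string. A string is
{\em singular} if its rigging equals its vacancy number. A path is
{\em highest} if $\tilde e_1,\dots,\tilde e_n$ annihilate it.

Let $\phi$ be the bijection of \cite{KSS} from highest paths to rigged
configurations, with paths read from left to right as in \cite{Sa}. We need
three properties.

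\begin{itemize}
\item[(R1)] $\phi$ is invariant under the combinatorial $R$ \cite{KSS}.
\item[(R2)] Appending $u^{r,s}$ on the right does not change $\phi$. Prepending
it adds $\min(l,s)$ to the rigging of each string $(r,l)$. Appending
$f_au^{a,1}$ lengthens by one a longest singular string of colour $a$, or creates
a string $(a,1)$ if there is none. That string is made singular and the other
riggings are kept. These rules are instances of the definition of $\phi$.
\item[(R3)] Carry $u^{r,s}$ through a highest path $p$ from the left by the
combinatorial $R$. The sum of the values of $H$ is
$E_{r,s}(\mu)=\sum_{(r,l)\in\mu}\min(l,s)$, where $\mu$ is the configuration of
$p$ \cite{Sa}.
\end{itemize}

Set $\Omega=u^{1,1}\ot\cdots\ot u^{n,1}$. We often omit $\ot$ in paths. For any
path $p$, the path $\Omega^Np$ is highest when $N$ is large. We define
$(\mu(p),J(p))$ by subtracting $N$ from all riggings of $\phi(\Omega^Np)$. By
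(R2) this does not depend on $N$. The riggings may now be negative, so for any
integers $J_1\le\dots\le J_m$ we set
\[
s_J(w_1,\dots,w_m)=\det\bigl(w_\beta^{J_\alpha+\alpha-1}\bigr)\Big/
\prod_{\alpha<\beta}(w_\beta-w_\alpha).
\]

\section{The explicit formula for the crystal limit}\label{sec:main}

Fix a configuration $\mu$ and attach an indeterminate $w_A$ to each string
$A=(a,l)$. We identify $A$ with the set of variables of colour $a$
\[
w_Aq^k\qquad(k=1-l,\,3-l,\,\dots,\,l-1),
\]
and call $k$ the {\em level}. Let $\bt$ be the union of the strings and
$M=|\bt|$. By (B1), the components of $\BB(\bt)$ lie in $\C(w)((q))$. We write
$\ord$ for the order in $q$.

If $K$ is a multiset of integers with $K=-K$, then
\begin{equation}\label{eq:fuse}
\prod_{k\in K}\lambda_s(yq^k)=\prod_{k\in K}\lambda_{s+k}(y),\qquad
\lambda_j(y)=y^{\sgn j}+O(q).
\end{equation}
The ratio $\sigma(x,y)/\sigma(y,x)$ is $\lambda_2(-x/y)$ for equal colours and
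$\lambda_1(y/x)$ for adjacent colours. Hence, for strings $A=(a,l)$ and
$B=(b,l')$,
\begin{align}
\Lambda_{W^{r,s}(\zeta)}(A)&=(w_A/\zeta)^{\delta_{ar}\min(l,s)}+O(q),
\label{eq:vac}\\
\sigma(A,B)/\sigma(B,A)&=(-1)^{\delta}(w_A/w_B)^{C_{ab}\min(l,l')-\delta}+O(q),
\label{eq:scat}
\end{align}
where $\delta=\delta_{ab}\delta_{ll'}$.

When the colour $a$ is understood, we write $1=u^{a,1}$ and $2=f_au^{a,1}$. Let
$\gamma(A)$ be the coefficient of $1^l2^l$ in $\BB(A)$ on
$W^{a,1}(1)^{\ot 2l}$. Since $\sigma(q^2y,y)=0$, it is a single nonzero product.
Order the strings in any way, and define
\begin{equation}\label{eq:N}
\N=\prod_A\gamma(A)\prod_{A<B}\sigma(A,B)\,
w_B^{C_{ab}\min(l,l')-\delta}(w_B-w_A)^\delta .
\end{equation}
By (\ref{eq:scat}), a change of the ordering multiplies $\N$ by $1+O(q)$. We
denote by $\langle p\rangle$ the coefficient of $p$ in $\N^{-1}\BB(\bt)$. If
$\mu(p)=\mu$, we denote by $S(p)$ the product of Schur functions in
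(\ref{eq:main}).

Iterating (B3) expresses $\langle p\rangle$ as a sum of {\em terms}, one for each
distribution of the variables among the tensor factors. Individual terms can
have poles at $q=0$, but the order of these poles is bounded.

\begin{lemma}\label{le:bound}
Let the tensor factors be taken from a fixed finite list. There is a constant
$C$, independent of the path and of its length, such that every term has order
at least $-C$. A term in which some string has variables on both sides of a
subword $\Omega^N$ has order at least $N-C$.
\end{lemma}

\begin{proof}
In a nonzero term, the factors receiving the successive levels of a string move
weakly to the right, because $\sigma(q^2y,y)=0$. So the variables to the right
of a given factor form a top segment of each string.

The order of $\lambda_s(wq^k/\zeta)$ is $\max(-s,\min(k,s))$, which is odd in
$k$ and positive for $k>0$. Its sum over a top segment is nonnegative, and is
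positive if the segment is nonempty and proper. Thus each $\Lambda$ in the term
has nonnegative order, and in the second case each copy of $\Omega$ contributes
at least $1$. What remains is a bounded number of functions from a finite list.
\end{proof}

We first evaluate $\langle p\rangle$ on special paths, with all $\zeta_i=1$.
Given integers $J_1\le\dots\le J_m$ for a block $(a,l)$, form the highest path
\[
\pi=1^l2^l\,1^{J_2-J_1}\,1^l2^l\cdots1^{J_m-J_{m-1}}\,1^l2^l .
\]
Do this for each of the $g$ blocks of $\mu$, and put
\[
p_N=\Omega^N\pi_1\,\Omega^N\pi_2\cdots\Omega^N\pi_g .
\]
Apply (R2) with $N$ large. While a group $2^l$ is read, no earlier string is
singular. For strings of the same block this is ensured by the preceding $1^l$,
and for the others by $\Omega^N$. So each subword $1^l2^l$ creates one string of
length $l$, and $\mu(p_N)=\mu$.

Number these subwords from left to right. Let $(a_i,l_i)$ be the $i$th string,
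and $X_i$ the number of factors $B^{a_i,1}$ preceding its subword. Its rigging is
\begin{equation}\label{eq:rig}
X_i-\sum_{j<i}C_{a_ia_j}\min(l_i,l_j).
\end{equation}
These riggings differ from the prescribed ones by a constant on each block. The
same formula holds for a single $\pi$ without $\Omega^N$.

\begin{lemma}\label{le:one}
If $\mu$ has one block, then $\langle\pi\rangle=S(\pi)+O(q)$.
\end{lemma}

\begin{proof}
In a nonzero term each letter $2$ receives one variable, and the levels of each
string increase from left to right. Consider first the $m!$ terms in which each
group $2^l$ receives a whole string. Let $w_i$ be the centre of the string in the
$i$th group and $J_i$ the rigging (\ref{eq:rig}). By (\ref{eq:vac}) and
(\ref{eq:N}), the term is
\[
\prod_i w_i^{J_i+i-1}\Big/\prod_{i<j}(w_j-w_i)+O(q).
\]
These terms add up to $S(\pi)+O(q)$. We show that all other terms have larger
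order. We may assume $l\ge2$.

Let $k_1,\dots,k_{ml}$ be the levels read from left to right, and put
$\eta_c=\sum_{b>c}\sgn k_b\ge0$. Define
\[
X=\tfrac12{\sum}'(\sgn k_{b'}-\sgn k_b),\qquad Y={\sum}'\sgn(k_{b'}-k_b),
\]
where $\sum'$ runs over the pairs $b<b'$ belonging to different strings. Since
$\sum_b\sgn k_b=0$, we have $\sum_c\eta_c=X+m\lfloor l^2/4\rfloor$.

The order of $\lambda_1(wq^k)$ is $\sgn k$. A nonzero $\sigma(x,y)$ has order
$2$ if $x$ has the higher level, and order $0$ otherwise. Therefore the order of
a term is, up to a common constant,
\begin{equation}\label{eq:order}
X+\sum_{i=1}^{m-1}g_i\,\eta_{il}-Y,
\end{equation}
where $g_i\ge l$ is the number of letters $1$ between the $i$th group and the
next. For the $m!$ terms above (\ref{eq:order}) vanishes, so the constant is
zero.

We have $\eta_0=\eta_{ml}=0$ and $|\eta_{c+1}-\eta_c|\le1$. Bound $\eta_c$ by
$\eta_{il}+|c-il|$, where $il$ is the nearest multiple of $l$, and take the
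average in case of a tie. Summing over $c$ gives $X\le l\sum_i\eta_{il}$. Hence
(\ref{eq:order}) is at least
\[
2X-Y={\sum}'\chi(k_{b'},k_b),\qquad
\chi(k,k')=\sgn k-\sgn k'-\sgn(k-k').
\]

Fix two strings $A,B$. Let $\epsilon(k,k')$ be $1$ if the level $k$ of $A$ lies
to the right of the level $k'$ of $B$, and $-1$ otherwise. Put
$D(k,k')=\epsilon(k,k')-\epsilon(k',k)$. It is nondecreasing in $k$,
nonincreasing in $k'$, and nonnegative for $k>k'$. The pair $A,B$ contributes
\[
\sum_{k>0>k'}D(k,k')-\sum_{k>k'>0}D(k,k')-\sum_{0>k>k'}D(k,k')
\]
to $2X-Y$. Bound the summands of the second sum by $D(k,-k')$ and those of the
third by $D(-k,k')$. These are distinct summands of the first sum, and none has
the form $D(k,-k)$. So the contribution is at least $D(l-1,1-l)$. This number
is $2$ unless one of $A,B$ lies entirely to the left of the other. Thus every
remaining term has positive order.
\end{proof}

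\begin{lemma}\label{le:sep}
Suppose that (\ref{eq:main}) holds for all configurations with fewer strings
than $\mu$. Then $\langle p_N\rangle=S(p_N)+O(q)$ for large $N$.
\end{lemma}

\begin{proof}
For $g=1$ this follows from lemma \ref{le:one} and (\ref{eq:vac}). Let $g\ge2$.
By lemma \ref{le:bound} we may discard the terms that split a string between
different $\pi_j$. The rest is a sum over partitions of the set of strings into
nonempty subsets $\mu_1,\dots,\mu_g$, with $\mu_j$ placed on $\pi_j$.

By (B3) and (\ref{eq:vac})--(\ref{eq:N}), each summand is a factor of order zero
times the product of the normalized coefficients of $\pi_j$ in $\BB(\mu_j)$. By
hypothesis this is $O(q)$ unless $\mu_j$ is the $j$th block for every $j$. In
that case the normalized coefficients give $\prod_jS(\pi_j)$ at $q=0$. The extra
factor becomes a power of the product of the centres of each block. By
(\ref{eq:rig}), the exponent is the difference between the riggings of that block
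in $p_N$ and in $\pi_j$. The summand is therefore $S(p_N)+O(q)$.
\end{proof}

The intertwiners now carry this information to all paths.

\begin{theorem}\label{th:main}
Let $\V=W^{r_1,s_1}(1)\ot\cdots\ot W^{r_L,s_L}(1)$ be any tensor product of KR
modules over $U'_q(A^{(1)}_n)$, and let $\mu$ be any configuration. With $\N$
given by (\ref{eq:N}), the vector $\N^{-1}\BB_\V(\bt)$ is regular at $q=0$ and
satisfies (\ref{eq:main}).
\end{theorem}

\begin{proof}
We use induction on the number of strings, the case $\mu=\emptyset$ being
trivial. Consider all tensor products made from the factors of $\V$ and the
modules $W^{r,s}(\zeta)$ with $s\le M$ and $\zeta\in\{1,2\}$. By lemmas
\ref{le:bound} and \ref{le:sep}, $\ord\langle p\rangle$ attains a finite minimum
$\nu$ over all their paths. Let $c(p)$ be the coefficient of $q^\nu$ in
$\langle p\rangle$.

From (B3) and (\ref{eq:vac}) we get, for $u=u^{r,s}\in W^{r,s}(\zeta)$,
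\begin{equation}\label{eq:move1}
c(p\ot u)=c(p),\qquad
c(u\ot p)=\zeta^{-E_{r,s}(\mu)}\prod_{A=(r,l)}w_A^{\min(l,s)}\,c(p).
\end{equation}
Suppose that $p'$ arises from $p$ by one combinatorial $R$. Since $\nu$ is
minimal, (B2) and (\ref{eq:R0}) give
\begin{equation}\label{eq:move2}
c(p')=(\zeta/\zeta')^H\,c(p).
\end{equation}
Prepending $\Omega$ multiplies both $c$ and $S$ by $\prod_Aw_A$, so it suffices
to consider highest paths.

Take a highest path, mark some of its factors, append $\Omega^N$, and move the
marked factors to the right end by the combinatorial $R$. For large $N$, its
rigged configuration is also a rigged configuration for the unmarked factors
alone. By (R1), (R2) and the bijectivity of $\phi$, the marked factors arrive in
their highest states. Marking those with $\zeta=2$, we see that $c(p)\ne0$ for
some highest path $p$ with all $\zeta_i=1$.

Let $p$ be any such path. By the same observation,
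$u^{r,s}\ot p\,\Omega^N$ is carried to a path $\tilde p\ot u^{r,s}$. By
(\ref{eq:move1}), (\ref{eq:move2}) and (R3),
\[
c(\tilde p)=\zeta^{E_{r,s}(\mu(p))-E_{r,s}(\mu)}
\prod_{A=(r,l)}w_A^{\min(l,s)}\,c(p)\qquad(\zeta=1,2).
\]
The left side does not depend on $\zeta$. Hence the exponent vanishes for all
$r$ and all $s\le M$. Both configurations have total length $M$, so
$\mu(p)=\mu$.

Next let $p,p'$ be highest paths with all $\zeta_i=1$ and configuration $\mu$,
whose riggings differ by a constant on each block. The vectors
$(\delta_{ar}\min(l,s))_{(a,l)}$ with $s\le M$ generate the lattice of such
differences. So we can prepend highest elements to $p$ and $p'$ until their
riggings agree. We then append highest elements until they have the same
multiset of factors. By (R1) the resulting paths are related by combinatorial
$R$'s. Now (\ref{eq:move1}) and (\ref{eq:move2}) give
\[
c(p)/S(p)=c(p')/S(p').
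\]
For each $p$ we may take for $p'$ a suitable $p_N$. Thus $c(p_N)\neq0$ for some
$p_N$, and lemma \ref{le:sep} forces $\nu=0$. The same lemma then gives
$c(p)=S(p)$ whenever $\mu(p)=\mu$.
\end{proof}

\begin{example}
Let $n=2$ and $\V=W^{1,1}(1)^{\ot2}$, and write $1,2,3$ for the basis of
$W^{1,1}$. For the strings $(1,2)$ and $(2,1)$ with centres $w$ and $y$, one
finds, up to factors $1+O(q)$,
\[
\BB=qw(w+y)\,(3\ot2+q\,2\ot3),\qquad \N=qw^2y(w+y).
\]
The limit is $(wy)^{-1}\,3\ot2$, and $3\ot2$ does have this configuration with
both riggings $-1$. For the strings $(1,1),(1,1),(2,1)$ with centres
$w_1,w_2,y$, the limit is $(w_1w_2)^{-1}\,2\ot3$. The riggings of $2\ot3$ are
$-1,-1,0$.
\end{example}

\section{Eigenvectors of the periodic chain}\label{sec:per}

Let $n=1$, $V=W^{1,1}(1)$ and $0<q<1$. In the basis
$|k\rangle=f_1^ku^{1,l}/[k]!$ $(0\le k\le l)$, the intertwiner
$W^{1,l}(\zeta)\ot V\to V\ot W^{1,l}(\zeta)$ is $(1-q^{l+1}\zeta)^{-1}$ times
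\begin{equation}\label{eq:R}
\begin{split}
|k\rangle\ot1&\mapsto(q^k-q^{l-k+1}\zeta)\,1\ot|k\rangle
+(1-q^{2(l-k+1)})\,2\ot|k-1\rangle,\\
|k\rangle\ot2&\mapsto\zeta(1-q^{2k+2})\,1\ot|k+1\rangle
+(q^{l-k}-q^{k+1}\zeta)\,2\ot|k\rangle .
\end{split}
\end{equation}
Let $\TT_l(\zeta)$ be the corresponding periodic transfer matrix on $V^{\ot L}$,
with $\TT_0=1$. The matrix $\TT_1$ is that of the six-vertex model, and it
generates the XXZ Hamiltonian with anisotropy $(q+q^{-1})/2$.

These matrices commute, and $\TT_1(\zeta)$ is a multiple of a Hermitian matrix
for $|\zeta|=q^{-1}$. They obey the fusion relation \cite{KR2}
\begin{equation}\label{eq:T}
\TT_l(q\zeta)\,\TT_l(\zeta/q)=\TT_{l-1}(\zeta)\,\TT_{l+1}(\zeta)
+\Bigl(\frac{q^l-\zeta}{1-q^l\zeta}\Bigr)^L .
\end{equation}
Hence they have an orthonormal joint eigenbasis. We work in the sector with $M$
letters $2$. By spin reversal we may assume $M\le L/2$.

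An {\em $l$-carrier} from $p=b_1\cdots b_L$ to $p'=b'_1\cdots b'_L$ is a sequence
$k_0,\dots,k_L$ in $\{0,\dots,l\}$ with $k_i-k_{i-1}=b_i-b'_i$. It is
{\em periodic} if $k_0=k_L$. The entries of $\TT_l$ are sums over periodic
carriers. A site is a {\em pickup}, a {\em drop} or a {\em pass} according as
$k$ increases, decreases or stays constant there. A pass is
\[
\text{{\em forced} if }(k_i,b_i)=(0,1)\text{ or }(l,2),\qquad
\text{{\em lazy} if }(k_i,b_i)=(0,2)\text{ or }(l,1).
\]
A carrier is {\em greedy} if all its passes are forced.

We quote the following from \cite[sections 2--4]{KTT}. Every $p$ has a periodic
greedy $l$-carrier. Its output $T_l(p)$ and its number of pickups $E_l(p)$ do not
depend on the choice. The maps $T_l$ are the time evolutions of the periodic
box-ball system. They are commuting bijections of each level set
\[
\Pth(\mu)=\{p\mid E_l(p)=E_l\text{ for all }l\},\qquad
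E_l=\sum_j\min(l,j)m_j .
\]
Here $\mu$ is a partition of $M$ with $m_j$ parts equal to $j$. These sets
exhaust the sector, and a highest path $p$ lies in $\Pth(\mu(p))$.

Put $P_l=L-2E_l$ and $n_l=P_l+m_l$. The set $\Pth(\mu)$ is in bijection with the
families of weakly increasing integer sequences $(J_{l,\alpha})_{\alpha\in\Z}$,
$l\in\mu$, with $J_{l,\alpha+m_l}=J_{l,\alpha}+P_l$, taken modulo the slides
\begin{equation}\label{eq:slide}
J_{l,\alpha}\mapsto J_{l,\alpha+\delta_{lk}}+2\min(l,k)\qquad(k\in\mu).
\end{equation}
For a highest path, $J_l=(J_{l,1},\dots,J_{l,m_l})$ is its list of riggings. The
map $T_k$ adds $\min(l,k)$ to $J_{l,\alpha}$. Finally, $|\Pth(\mu)|$ is the
number of {\em off-diagonal} solutions of the string centre equation
\begin{equation}\label{eq:sce}
w_{l,\alpha}^{\,n_l}\prod_{j,\beta}w_{j,\beta}^{\,2\min(l,j)-\delta_{lj}}
=(-1)^{m_l-1}.
\end{equation}
This means that the entries of each $w_l=(w_{l,1},\dots,w_{l,m_l})$ are distinct
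and unordered. (Equation (\ref{eq:sce}) is that of \cite{KN} for the variables
$-w$.)

For an off-diagonal solution we define
\begin{equation}\label{eq:psi}
\Psi_w=\sum_{p\in\Pth(\mu)}\ \prod_{l\in\mu}s_{J_l(p)}(w_l)\;p .
\end{equation}
By (\ref{eq:sce}) the coefficients are invariant under (\ref{eq:slide}). The
path with zero riggings has coefficient $1$.

We regard vectors as functions on paths, so that $(T_kv)(p)=v(T_k^{-1}p)$. For
$l\in\mu$ put $(\Pi_{l,d}v)(J')=\sum_{J''}v(J'')$. Here $J''$ agrees with $J'$
outside the length $l$, and
\begin{equation}\label{eq:strip}
J'_{l,\alpha-1}\le J''_{l,\alpha}\le J'_{l,\alpha},\qquad
\sum_{\alpha=1}^{m_l}(J'_{l,\alpha}-J''_{l,\alpha})=d .
\end{equation}
Set $\Pi_l(x)=\sum_dx^d\,\Pi_{l,d}$. The next lemma is a form of the quantum
Pieri rule \cite{Ber}.

\begin{lemma}\label{le:basis}
The $\Psi_w$ form a basis of $\C\Pth(\mu)$. They are joint eigenvectors of the
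operators $T_k$ $(k\le\max\mu)$ and $\Pi_l(x)$ $(l\in\mu,\ P_l>0)$, with pairwise
distinct joint eigenvalues.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_{m_l}$ be distinct numbers with a common value
$\kappa=w_\alpha^{-n_l}$. Put $e_\alpha=J'_{l,\alpha}+\alpha-1$, and let
$C_\alpha$ be the column $(w_\beta^{e_\alpha}/(1-x/w_\beta))_\beta$. Then
$C_0=\kappa C_{m_l}$. Replace each $C_\alpha$ $(1\le\alpha\le m_l)$ by
\[
C_\alpha-x^{e_\alpha-e_{\alpha-1}}C_{\alpha-1}
=\Bigl(\sum_{e_{\alpha-1}<e\le e_\alpha}x^{e_\alpha-e}w_\beta^e\Bigr)_\beta .
\]
This multiplies the determinant by $1-\kappa x^{n_l}$. Therefore
\begin{equation}\label{eq:pieri}
\sum_dx^d\sum_{J''}s_{J''_l}(w)=G(x;w)\,s_{J'_l}(w),\qquad
G(x;w)=\frac{1-\kappa x^{n_l}}{\prod_\alpha(1-x/w_\alpha)} .
\end{equation}
So $\Pi_l(x)\Psi_w=G(x;w_l)\Psi_w$.

The eigenvalue of $T_k$ is $\prod_{j,\beta}w_{j,\beta}^{-\min(k,j)}$. These
eigenvalues determine the product of the centres of each block, and hence each
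$\kappa$ by (\ref{eq:sce}). Then $G$ determines $w_l$. If $P_l=0$, $\kappa$
alone does so. Thus the $\Psi_w$ are independent, and there are $|\Pth(\mu)|$ of
them.
\end{proof}

At fixed $\zeta$ the matrix $\TT_l(\zeta)$ yields only $T_l$ in the limit. We
shall obtain $\Pi_l(x)$ by taking $\zeta=-x/q$ instead. By (\ref{eq:R}), the
weight of a carrier with $e$ pickups is then
\begin{equation}\label{eq:weight}
(-x/q)^{e}\times
\begin{cases}x^d+O(q)&\text{if $d$ passes are lazy and the others forced},\\
O(q)&\text{if some pass is neither lazy nor forced}.\end{cases}
\end{equation}

\begin{lemma}\label{le:greedy}
A periodic $l$-carrier from $p$ to $p'$ has at most $E_l(p')$ pickups. If
$E_{l-1}(p)<L/2$, the periodic greedy $l$-carrier of $p$ is unique.
\end{lemma}

\begin{proof}
Read both the given carrier $k$ and a periodic greedy carrier $k^*$ from
$T_l^{-1}p'$ to $p'$ backwards. Both now have input $p'$, their numbers of
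pickups are unchanged, and $k^*$ is still greedy. If $e,e^*$ count the pickups
so far, inspection of one site shows that $e^*-e-\max(k^*-k,0)$ never decreases.
Periodicity gives the first claim.

The distance between two greedy carriers never increases. If they are periodic
and distinct, it is constant, so neither makes a pass. The lower one is then a
greedy $(l-1)$-carrier with $L/2$ pickups.
\end{proof}

Call a periodic $l$-carrier {\em admissible of degree $d$} if it has $E_l(p')$
pickups, $d$ of its passes are lazy, and the others are forced. Theorem
\ref{th:main} enters through the following statement.

\begin{proposition}\label{pr:line}
Let $p',p''\in\Pth(\mu)$ be highest paths whose riggings agree outside the length
$l\in\mu$ and satisfy (\ref{eq:strip}). Then there is an admissible $l$-carrier
of degree $d$ from $T_l^{-1}p''$ to $p'$.
\end{proposition}

\begin{proof}
Let $\bt$ consist of strings of content $\mu$ with indeterminate centres. Put
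$W=W^{1,l}(-x/q)$ and $\V=V^{\ot(N+L)}$. Take the component
$1^Np'\ot|0\rangle$ of $R\,\BB_{W\ot\V}(\bt)=\BB_{\V\ot W}(\bt)$. By (B3) it
reads
\begin{equation}\label{eq:line}
\sum_p\ \sum_{\text{carriers}}(\text{weight})\,\langle p\rangle
=\Lambda_W(\bt)^{-1}\bigl(\langle1^Np'\rangle-U\bigr).
\end{equation}
The carriers go from $p$ to $1^Np'$ and are empty at both ends, while $U$
collects those with $k_0>0$. We expand in powers of $x$.

A carrier in $U$ makes no drop on the first $N$ sites. So it makes at least
$N-l$ passes there with $k>0$, each with a weight in the ideal $(q,x)$ of
$\C[[q,x]]$. It has at most $M$ pickups. The coefficient of $\BB_{W\ot\V}$ that
it multiplies is a sum of terms. As in lemma \ref{le:bound}, each is a rational
function of $x$ from a finite list, times a factor whose order is bounded below.
Hence the order of each fixed coefficient of $\Lambda_W(\bt)^{-1}U$ tends to
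infinity with $N$.

By (\ref{eq:fuse}), a string of length $l'$ and centre $w$ contributes to
$\Lambda_W(\bt)^{-1}$ the factors
\[
\lambda_j(-qw/x)^{-1}=-\frac1q\,\frac{x/w-q^{j+1}}{1-q^{j-1}x/w}
\qquad(j=|l-l'|+1,\,|l-l'|+3,\,\dots,\,l+l'-1).
\]
The value $j=1$ occurs only for $l'=l$. Multiply (\ref{eq:line}) by $(-q)^{E_l}$,
take the coefficient of $x^{E_l+d}$ with $N$ large, and set $q=0$. By
(\ref{eq:weight}), lemma \ref{le:greedy} and theorem \ref{th:main},
\[
\sum_{p:\ \mu(p)=\mu}a(p)\,S(p)
=h_d(w_l^{-1})\prod_{j,\beta}w_{j,\beta}^{-\min(l,j)}\;S(1^Np').
\]
Here $h_d$ is the complete symmetric polynomial, and $a(p)$ counts the admissible
carriers of degree $d$ from $p$ to $1^Np'$ with empty ends.

Distinct paths have distinct riggings, so the $S(p)$ are linearly independent.
By the ordinary Pieri rule, $a(p)=1$ if the riggings of $p$ are
$J''_{j,\alpha}+N-\min(l,j)$.

It remains to identify this $p$. Since $p''$ is highest, a greedy carrier that
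starts empty and reads $p''$ backwards also ends empty. So the combinatorial $R$
sends $u^{1,l}\ot T_l^{-1}p''$ to $p''\ot u^{1,l}$. By (R1) and (R2), the path
$p=1^N\,T_l^{-1}p''$ has the required riggings. Its carrier makes only forced
passes on the first $N$ sites, and we delete those sites.
\end{proof}

Let $B_{l,d}(p',p)$ be the number of admissible $l$-carriers of degree $d$ from
$p$ to $p'$, for $p,p'\in\Pth(\mu)$ and $l\in\mu$. Such a carrier has $P_l$
passes. We have $B_{l,0}=T_l$. Also $B_{l,P_l}=T_l^{-1}$, because replacing $k$
by $l-k$ and exchanging $p$ with $p'$ exchanges lazy and forced passes. Put
$B_l(x)=\sum_dx^dB_{l,d}$.

Let $q\to0$ along a sequence for which an orthonormal joint eigenbasis
converges. The limit is again an orthonormal basis. Let $v$ be one of its
members, and $\tau_l(\zeta)$ the eigenvalues of the vectors converging to $v$.

\begin{lemma}\label{le:limit}
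The vector $v$ is supported on a single $\Pth(\mu)$, and $T_kv=\theta_kv$
whenever $E_{k-1}<L/2$. For $l\in\mu$ with $P_l>0$,
\[
B_l(x)v=\theta_l\,G(x;w)\,v ,
\]
where $w$ consists of $m_l$ distinct numbers of modulus one with a common
$n_l$th power. The partition $\mu$ and these eigenvalues are determined by the
$\tau_k$.
\end{lemma}

\begin{proof}
By (\ref{eq:R}), $\TT_k(\zeta)p$ tends to $\zeta^{E_k(p)}T_k(p)$ times the number
of periodic greedy carriers. The vector $v$ is an eigenvector of this limit for
every $\zeta$. Hence each $E_k$ is constant on its support. By lemma
\ref{le:greedy}, if $E_{k-1}<L/2$ then $T_kv=\theta_kv$ with $|\theta_k|=1$, and
$\tau_k(\zeta)\to\theta_k\zeta^{E_k}$.

By (\ref{eq:weight}) and lemma \ref{le:greedy}, the rows of
$(-q/x)^{E_l}\TT_l(-x/q)$ indexed by $\Pth(\mu)$ converge. On the columns indexed
by $\Pth(\mu)$ the limit is $B_l(x)$. Thus $(-q/x)^{E_l}\tau_l(-x/q)$ tends to a
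polynomial $\beta(x)$ with $B_l(x)v=\beta(x)v$. It has degree $P_l$ and
$\beta(0)=\theta_l$.

Now put $\zeta=-x$ in (\ref{eq:T}). Since $L-E_{l-1}-E_{l+1}=n_l$, the
eigenvalue of the right side tends to a monomial times $1-\kappa x^{n_l}$, with
$|\kappa|=1$. So the polynomials $q^{-E_l}(1+q^{l+2}x)^L\tau_l(-qx)$, of degree
at most $L$, converge for all but finitely many $x$. Their limit is a polynomial.
Hence $\beta(x)$ divides $1-\kappa x^{n_l}$, and we take for $w$ the remaining
$m_l$ roots.
\end{proof}

\begin{proposition}\label{pr:B}
For $l\in\mu$ with $P_l>0$ we have $B_l(x)=T_l\,\Pi_l(x)$.
\end{proposition}

\begin{proof}
By lemma \ref{le:limit}, the $B_{l,d}$ and the $T_k$ $(k\le\max\mu)$ have a
common orthonormal eigenbasis. So $B_{l,d}$ is normal and commutes with these
$T_k$, as does $\Pi_{l,d}$.

The $T_k$ generate all independent shifts of the blocks. Each orbit therefore
contains a highest path $p'$ with $J'_{k,m_k}=P_k$ for all $k\in\mu$. For this
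path $J'_{l,0}=0$, so every $J''$ in (\ref{eq:strip}) is the rigging of a highest
path. Proposition \ref{pr:line} shows that the row $p'$ of
$B_{l,d}-T_l\Pi_{l,d}$ is nonnegative. By commutativity, so are all the rows.

Put $w^\circ_\alpha=\exp\bigl(\pi\sqrt{-1}\,(m_l+1-2\alpha)/n_l\bigr)$. The
function
\[
\rho(J)=s_{J_l}(w^\circ)=\prod_{\alpha<\beta}
\frac{\sin\bigl(\pi(J_{l,\beta}-J_{l,\alpha}+\beta-\alpha)/n_l\bigr)}
{\sin\bigl(\pi(\beta-\alpha)/n_l\bigr)}
\]
is well defined on $\Pth(\mu)$, strictly positive, and invariant under every
$T_k$. Write $G=\sum_dG_dx^d$. By (\ref{eq:pieri}),
$\Pi_{l,d}\,\rho=G_d(w^\circ)\rho$.

For $w$ as in lemma \ref{le:limit}, $|s_{J_l}(w)|$ is also a function on
$\Pth(\mu)$. Evaluating (\ref{eq:pieri}) where $|s_{J_l}(w)|/\rho$ is largest
gives $|G_d(w)|\le G_d(w^\circ)$. Hence $\|B_{l,d}\|\le G_d(w^\circ)$, and
\[
\bigl(\rho,\,(B_{l,d}-T_l\Pi_{l,d})\rho\bigr)\le0 .
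\]
The matrix here has nonnegative entries and $\rho$ is positive. So the matrix is
zero.
\end{proof}

\begin{theorem}\label{th:per}
Fix $L$ and $M\le L/2$. For small $q>0$, the joint eigenspaces of the matrices
$\TT_1(\zeta)$ in the sector $M$ are one dimensional. They can be labelled
bijectively by the pairs $(\mu,w)$, where $\mu$ is a partition of $M$ and $w$ is
an off-diagonal solution of (\ref{eq:sce}), so that the eigenspace $(\mu,w)$
converges to $\C\Psi_w$ as $q\to0$.
\end{theorem}

\begin{proof}
By lemmas \ref{le:basis} and \ref{le:limit} and proposition \ref{pr:B}, every
member of a limit basis is proportional to some $\Psi_w$. By orthonormality and
counting, each $(\mu,w)$ occurs exactly once.

Suppose that two members of the eigenbasis shared $\tau_1$ along a sequence
$q\to0$. By (\ref{eq:T}) they would share all $\tau_l$. By lemma \ref{le:limit}
their limits along a subsequence would have the same label, which is impossible.
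So the spectrum is simple for small $q$.

Every sequence $q\to0$ has a subsequence along which the eigenbasis converges.
Hence the set of eigenspaces converges to the set of lines $\C\Psi_w$, and we
label each eigenspace by the nearest line.
\end{proof}

\section{Discussion}\label{sec:dis}

Theorem \ref{th:main} characterizes the bijection of \cite{KKR,KR1,KSS} without
an algorithm. For a path $p$ there is exactly one string content for which its
coefficient in the normalized Bethe vector survives at $q=0$. This is the
configuration of $p$. The surviving coefficient is a single product of Schur
functions, and their indices are the riggings. In other words, the strings of one
block become free fermions, with momenta given by their centres and positions
$J_\alpha+\alpha-1$.

Theorem \ref{th:per} covers all the solutions of the string centre equation that
are off-diagonal. This includes the half-filled sector and coinciding centres of
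strings of different lengths. If the parts of $\mu$ are distinct, the coefficient
in (\ref{eq:psi}) is the plane wave $\prod_lw_l^{J_l}$. With
$w_l=\exp\bigl(-2\pi\sqrt{-1}\,(u_l+\tfrac12)\bigr)$, the vector $\Psi_w$ is then
the one attached to the Bethe root $(u_l)$ in \cite[section 4]{KS1}. In general,
the paths in (\ref{eq:psi}) are given by the ultradiscrete Riemann theta
functions with rational characteristics of \cite{KS2}.

Two limitations should be noted. Theorem \ref{th:per} is proved at fixed $L$ and
for spin $\frac12$ only. Its extension to higher rank must deal with paths that
have no periodic greedy carrier or several \cite{KT}, and we have not done this.
Theorem \ref{th:main} is stated for type $A^{(1)}_n$. Its proof uses little
beyond (\ref{eq:R0}), (B1)--(B3) and (R1)--(R3), so we expect it to extend to
other types, but we do not claim this here.

\end{document}
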